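\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathring{\mathcal{M}}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bfh}{\boldsymbol{h}}
\newcommand{\dm}{d_{\mathrm m}}
\newcommand{\ds}{d_{\mathrm s}}
\newcommand{\dw}{d_{\mathrm w}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short probabilistic proof of the upper estimate\\
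of martingale dimension for self-similar fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hino proved that the martingale dimension $\dm$ equals one on post-critically
finite self-similar sets and is at most the spectral dimension on generalized
Sierpinski carpets. We derive both results from the classical heat kernel
estimates by one short argument. If $d\le\dm$, then an image of the diffusion,
time-changed and magnified at one point, converges to Brownian motion in
$\R^d$. The bound on $d$ follows by comparing the hitting probabilities of the
two processes.
\end{abstract}

\tableofcontents

\section{Introduction}
How many martingales are needed to represent all the others by stochastic
integrals is a classical question, studied for Markov processes by Motoo and
Watanabe~\cite{MW} and for general filtrations by Davis and Varaiya~\cite{DV}.
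For the martingale additive functionals of a symmetric diffusion, this number
is called the martingale dimension $\dm$. It is $d$ for Brownian motion on
$\R^d$, but a fractal has no coordinates from which it could be read off.

Kusuoka~\cite{Kus} showed that $\dm=1$ on the Sierpinski gaskets, and
Hino~\cite{Hi08} extended this to a class containing the nested fractals. In
\cite{Hi13}, Hino established the two results that concern us.
\begin{itemize}
\item $\dm=1$ for every regular harmonic structure on a connected
post-critically finite (p.c.f.) self-similar set.
\item $1\le\dm\le\ds$ for Brownian motion on every generalized Sierpinski
carpet, where $\ds$ is the spectral dimension.
\end{itemize}
Given $d\le\dm$, he constructs by a blowup a harmonic map into $\R^d$ whose
matrix of energy measures is scalar. He then proves Sobolev regularity for the
image of the energy measure and applies Euclidean capacity theory. On carpets,
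the blowup requires two substantial facts: a compactness theorem for harmonic
functions in the energy norm, and the vanishing of energy measures on the
boundaries of cells.

Later work has dispensed with self-similarity. Murugan~\cite{Mu} treated
Gaussian heat kernel bounds. Eriksson-Bique and Murugan~\cite{EM} deduced
$\dm<\infty$ under sub-Gaussian bounds from their solution of the energy image
density conjecture. Hino~\cite{Hi25} gave a criterion for $\dm=1$ in terms of
relative capacities. Most recently, Chen and Murugan~\cite{CM} proved
$\dm\le\ds$, for a small-scale version of $\ds$, under volume doubling, a
Poincar\'e inequality and a capacity upper bound. They select good scales,
construct approximately harmonic coordinates, and pass to weak limits of the
image measures, to which they apply Sobolev regularity, uniform Sobolev
inequalities and capacity theory.

In this paper we prove both results of \cite{Hi13} in full
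(Theorems~\ref{th:pcf} and \ref{th:carpet}) by magnifying sample paths in place
of functions or measures. If $d\le\dm$, the martingale central limit theorem
provides a map $\bfh$ into $\R^d$ that, near one point, turns the diffusion
approximately into a time-changed Brownian motion. Suppose, for illustration,
that $d>\ds>2$. Take a small ball around that point, scale its image to unit
size, and cut the image into pieces of diameter $\delta$. The preimage of some
piece fills a fraction at least of order $\delta^d$ of the ball, so the
diffusion hits it with probability at least about $\delta^{d(1-2/\ds)}$.
Brownian motion hits a piece away from its starting point with the much smaller
probability $O(\delta^{d-2})$. Hence most of the ball is mapped close to the
origin. This holds at every small scale and forces $\bfh$ to vanish to infinite
order, which is incompatible with the Brownian limit.

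The argument uses no harmonic functions, no compactness in a function space, no
selection of scales, and no regularity of image measures. Besides textbook
probability and Dirichlet form theory, it has two inputs. One is the rank
formula for $\dm$ from \cite{Hi10}, on which \cite{Hi13,Hi25,CM} also rest. The
other is the heat kernel estimates of \cite{BB,HK}; these are used in
\cite{Hi13} for carpets, though not for p.c.f.\ sets.

Our contribution is the proof; the inequality is known in greater generality
from \cite{CM}. The idea of normalizing the energy matrix to the identity, and
then exploiting the small capacity of small Euclidean balls, is
Hino's~\cite{Hi13}. Functions in the domain of the generator are used in
\cite{EM}, and coordinates that are only asymptotically harmonic in \cite{CM}.
The Brownian limit is an infinitesimal form of L\'evy's conformal invariance of
Brownian motion, and the passage from a measure estimate to a pointwise one is
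a growth lemma of the kind familiar from Krylov and Safonov~\cite{KS}.

Section~2 collects the definitions and the general facts that we quote.
Section~3 proves the upper estimate under heat kernel bounds. Section~4 applies
it to p.c.f.\ self-similar sets and to Sierpinski carpets. Positive constants
in Section~$i$ are numbered $c_{i.1},c_{i.2},\dots$.

\section{Martingale dimension and additive functionals}
Our reference for Dirichlet forms is \cite{FOT}. Let $(K,\rho)$ be a compact
metric space, $\mu$ a finite Borel measure on $K$ with full support, and
$(\cE,\cF)$ a strong local regular Dirichlet form on $L^2(K,\mu)$. We write
$\cE(f)=\cE(f,f)$ and give $\cF$ the inner product
$\cE_1=\cE+(\cdot,\cdot)_{L^2(K,\mu)}$. Let $(\{X_t\},\{P_x\}_{x\in K})$ be an
associated diffusion, which we take to have infinite lifetime. ``Quasi-every''
(q.e.) means outside a set of zero capacity.

Let $\cM$ be the space of martingale additive functionals of finite energy. For
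$M\in\cM$, let $\mu_{\langle M\rangle}$ be the Revuz measure of its quadratic
variation, and let $\varphi\bullet M$ be the stochastic integral of
$\varphi\in L^2(K,\mu_{\langle M\rangle})$.

\begin{definition}
The \emph{(AF-)martingale dimension} $\dm$ is the least integer $n\ge0$ for
which there are $M^1,\dots,M^n\in\cM$ such that each element of $\cM$ has the
form $\sum_{k=1}^n\varphi_k\bullet M^k$ with
$\varphi_k\in L^2(K,\mu_{\langle M^k\rangle})$. It is $\infty$ if there is no
such $n$.
\end{definition}

The \emph{energy measure} $\nu_f$ of $f\in\cF\cap C(K)$ is determined by
\begin{equation}\label{eq:energy}
 \int_K\varphi\,d\nu_f=2\cE(f\varphi,f)-\cE(\varphi,f^2),
 \qquad \varphi\in\cF\cap C(K).
\end{equation}
It has total mass $2\cE(f)$ and charges no set of zero capacity. Polarization
gives signed measures $\nu_{f,g}$, which satisfy
$\nu_{f,g}(B)^2\le\nu_f(B)\nu_g(B)$ for Borel sets $B$; see
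\cite[Section~3.2]{FOT}. We use $\dm$ only through the following formula.

\begin{theorem}[{\cite[Lemma~2.3, Proposition~2.10 and Theorem~3.4]{Hi10}}]
\label{th:rank}
Let $f_1,f_2,\dots\in\cF\cap C(K)$ span a dense subspace of $\cF$ and satisfy
$\sum_i\cE(f_i)<\infty$. Put $\nu=\sum_i\nu_{f_i}$. Then
\begin{equation}\label{eq:rank}
 \dm=\esssup_{x\in K}\,\sup_{n\in\N}\,
 \rank\Bigl(\frac{d\nu_{f_i,f_j}}{d\nu}(x)\Bigr)_{i,j=1}^n,
\end{equation}
where the essential supremum is taken with respect to $\nu$. In particular,
$\dm\ge1$ unless $\cE$ vanishes identically.
\end{theorem}

We also need four standard facts.
\begin{itemize}
\item[(F1)] A finite measure $\lambda$ that charges no set of zero capacity is
the Revuz measure of a positive continuous additive functional $A$, unique up
to $P_x$-null sets for q.e.\ $x$. For bounded Borel $\varphi\ge0$, the Revuz
measure of $\int_0^t\varphi(X_u)\,dA_u$ is $\varphi\cdot\lambda$
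\cite[Theorems~5.1.3 and 5.1.4]{FOT}.
\item[(F2)] If this $A$ increases strictly to infinity and $T$ is its inverse
function, then $\{X_{T(s)}\}_{s\ge0}$ is a $\lambda$-symmetric Markov process
\cite[Theorem~6.2.1]{FOT}.
\item[(F3)] For $f\in\cF\cap C(K)$, the martingale part $M^f$ in the Fukushima
decomposition of $f(X_t)-f(X_0)$ satisfies $\mu_{\langle M^f\rangle}=\nu_f$
\cite[Theorem~5.2.3]{FOT}.
\item[(F4)] Let $N^\eps$, $\eps>0$, be continuous $\R^d$-valued martingales
starting at $0$. Suppose that, for each $s$, the covariation matrix
$\langle N^\eps\rangle_s$ tends to $sI$ in probability as $\eps\to0$. Then
$N^\eps$ converges in law to standard Brownian motion
\cite[Chapter~7, Theorem~1.4]{EK}.
\end{itemize}
Convergence in law of processes always refers to the space
$C([0,\infty);\R^d)$ with the topology of locally uniform convergence.

\section{Upper estimate by comparison with Euclidean Brownian motion}
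Write $B(x,r)=\{y\in K\mid\rho(x,y)\le r\}$. For $r>0$ and closed $F\subset K$,
set
\[
 \tau(x,r)=\inf\{t\ge0\mid\rho(x,X_t)\ge r\},\qquad
 \sigma_F=\inf\{t\ge0\mid X_t\in F\}.
\]
In this section we assume that $P_x(X_t\in dy)=p(t,x,y)\,\mu(dy)$ for all
$x\in K$ and $t>0$, with $p$ continuous. We also assume that there are
$\alpha>0$ and $\beta>1$ such that, for all $x,y\in K$, $r>0$ and $t\in(0,1]$,
\begin{itemize}
\item[(A1)] $\mu(B(x,r))\le c_{3.1}r^\alpha$;
\item[(A2)] $p(t,x,y)\le c_{3.2}t^{-\alpha/\beta}
 \exp\bigl(-c_{3.3}(\rho(x,y)^\beta/t)^{1/(\beta-1)}\bigr)$;
\item[(A3)] $p(t,x,y)\ge c_{3.4}t^{-\alpha/\beta}$ whenever
 $\rho(x,y)\le c_{3.5}t^{1/\beta}$.
\end{itemize}
The spectral dimension is $\ds=2\alpha/\beta$.

Let $G_1g(x)=E_x[\int_0^\infty e^{-t}g(X_t)\,dt]$ and
$\cD=\{G_1g\mid g\in C(K)\}$. This is a subspace of $\cF\cap C(K)$ containing
the constants. It is dense in $\cF$, because
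$\cE_1(G_1g,u)=(g,u)_{L^2(K,\mu)}$ for $u\in\cF$. For $f=G_1g\in\cD$, put
$\cL f=f-g\in C(K)$. Then
\begin{equation}\label{eq:dynkin}
 M^f_t=f(X_t)-f(X_0)-\int_0^t\cL f(X_u)\,du,
\end{equation}
and the right-hand side is a continuous martingale under every $P_x$. For
elements of $\cD^d$ we use the same notation componentwise.

We first state the two ingredients and the resulting estimate. The first
ingredient does not depend on (A1)--(A3).

\begin{proposition}\label{prop:BM}
Let $d\in\N$ and $d\le\dm$. There exist $x_0\in K$, $\bfh\in\cD^d$ with
$\bfh(x_0)=0$, and a random function $T$ with the following properties under
$P_{x_0}$.
\begin{itemize}
\item[\rm(i)] Almost surely, $T$ is an increasing homeomorphism of $[0,\infty)$
and $T(s)\le s$ for all $s$.
\item[\rm(ii)] As $\eps\to0$, the process
$Z^\eps_s=\eps^{-1}\bfh(X_{T(\eps^2s)})$, $s\ge0$, converges in law to a
standard Brownian motion $W$ in $\R^d$.
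\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:hit}
\begin{itemize}
\item[\rm(i)] $P_x(\tau(x,r)\le t)\le c_{3.6}\,t/r^\beta$ for all $x\in K$,
$r>0$ and $t\in(0,1]$.
\item[\rm(ii)] Let $\theta\in[0,1)$ satisfy $\theta>1-2/\ds$. There exist
$L>2$, $r_0>0$ and $c_{3.7}>0$ such that
\[
 P_x\bigl(\sigma_F<\tau(x,Lr)\bigr)\ge c_{3.7}\bigl(\mu(F)/r^\alpha\bigr)^\theta
\]
for all $x\in K$, $r\in(0,r_0]$ and closed $F\subset B(x,2r)$ with $\mu(F)>0$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{th:general}
Under the assumptions of this section, $\dm\le\max\{1,\ds\}$.
\end{theorem}

The rest of the section proves these statements in turn. The estimates in
Lemma~\ref{lem:hit} are of a well-known type, and their proof is the usual one.

\begin{proof}[Proof of Proposition~\ref{prop:BM}]
Choose the functions $f_i$ of Theorem~\ref{th:rank} from $\cD$. A nonnegative
definite matrix of rank at least $d$ has a positive definite principal
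submatrix of order $d$. After renumbering the $f_i$, we may therefore assume
that $(d\nu_{f_i,f_j}/d\nu)_{i,j=1}^d$ is positive definite on a set of
positive $\nu$-measure. Put
\[
 \bff=(f_1,\dots,f_d),\qquad \lambda=\mu+\nu,\qquad
 \Phi=\Bigl(\frac{d\nu_{f_i,f_j}}{d\lambda}\Bigr)_{i,j=1}^d,
\]
taking a bounded Borel version of $\Phi$ with nonnegative definite values.
Since $d\nu/d\lambda>0$ $\nu$-a.e., $\Phi$ is positive definite on a set of
positive $\lambda$-measure.

Let $A_t$ be the sum of $t$ and the positive continuous additive functional
with Revuz measure $\nu$. Then $A$ has Revuz measure $\lambda$, and its inverse
$T$ satisfies (i) under $P_x$ for q.e.\ $x$. Put $Y_s=X_{T(s)}$. By (F1), (F3)
and polarization, $\langle M^{\bff}\rangle_t=\int_0^t\Phi(X_u)\,dA_u$.
Consequently,
\begin{equation}\label{eq:bracket}
 \langle M^{\bff}\rangle_{T(s)}=\int_0^s\Phi(Y_u)\,du,\quad s\ge0,
 \qquad P_x\text{-a.s.}
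\end{equation}
for q.e.\ $x$, and hence for $\lambda$-a.e.\ $x$.

By (F2), the process $Y$ is $\lambda$-symmetric. As it has infinite lifetime,
it is stationary under $P_\lambda=\int_KP_x\,\lambda(dx)$. Along each path,
Lebesgue's differentiation theorem gives
\begin{equation}\label{eq:lebesgue}
 \lim_{s\downarrow0}\frac1s\int_v^{v+s}\Phi(Y_u)\,du=\Phi(Y_v)
\end{equation}
for a.e.\ $v\ge0$. By Fubini's theorem, \eqref{eq:lebesgue} holds
$P_\lambda$-a.e.\ for some fixed $v$. By stationarity, it then holds
$P_\lambda$-a.e.\ for $v=0$. (This is Wiener's local ergodic
theorem~\cite{Wi}.) We can thus fix $x_0$ such that $\Phi(x_0)$ is positive
definite and such that (i), \eqref{eq:bracket}, and \eqref{eq:lebesgue} with
$v=0$ all hold $P_{x_0}$-a.s.

Define $\bfh=\Phi(x_0)^{-1/2}(\bff-\bff(x_0))\in\cD^d$ and
$N^\eps_s=\eps^{-1}M^{\bfh}_{T(\eps^2s)}$. Each $T(s)$ is a bounded stopping
time, so $N^\eps$ is a continuous martingale under $P_{x_0}$ for the
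time-changed filtration. Almost surely,
\[
 \langle N^\eps\rangle_s
 =\Phi(x_0)^{-1/2}\Bigl(\eps^{-2}\int_0^{\eps^2s}\Phi(Y_u)\,du\Bigr)
  \Phi(x_0)^{-1/2}\longrightarrow sI\qquad(\eps\to0).
\]
By (F4), $N^\eps$ converges in law to $W$. Finally, \eqref{eq:dynkin} and (i)
give $|Z^\eps_s-N^\eps_s|\le\eps s\max_K|\cL\bfh|$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
(i) For $s\in(0,1]$, split $K$ into the shells
$\{y\mid k\le\rho(x,y)s^{-1/\beta}<k+1\}$. By (A1) and (A2),
\[
 E_x[\rho(x,X_s)^\beta]\le c_{3.1}c_{3.2}\,s\sum_{k=0}^\infty
 (k+1)^{\alpha+\beta}\exp\bigl(-c_{3.3}k^{\beta/(\beta-1)}\bigr)=c_{3.8}s.
\]
If $\tau=\tau(x,r)\le t$, then $\rho(x,X_t)\ge r/2$ or
$\rho(X_\tau,X_t)\ge r/2$. By Markov's inequality and the strong Markov
property, each alternative has probability at most $c_{3.8}t(r/2)^{-\beta}$.

(ii) Put $a=\mu(F)/r^\alpha$, $\tau=\tau(x,Lr)$ and $t_0=(2r/c_{3.5})^\beta$.
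Choose $r_0$ so that $2t_0\le1$ for $r\le r_0$, and let $t\in[t_0,2t_0]$. By
(A3), $P_x(X_t\in F)\ge2c_{3.9}a$. By (A2),
$p(s,y,z)\le c_{3.10}\rho(y,z)^{-\alpha}$ for all $s\in(0,1]$. The point
$X_\tau$ is at distance at least $(L-2)r$ from $F$, so the strong Markov
property gives
\[
 P_x(X_t\in F,\ \tau\le t)\le c_{3.10}(L-2)^{-\alpha}a.
\]
Fix $L$ so large that $c_{3.10}(L-2)^{-\alpha}\le c_{3.9}$. Then
$P_x(X_t\in F,\ t<\tau)\ge c_{3.9}a$. Integrating over $t\in[t_0,2t_0]$ and
applying the strong Markov property at $\sigma_F$, we get
\[
 c_{3.9}t_0a\le E_x\Bigl[\int_0^{(2t_0)\wedge\tau}\mathbf 1_F(X_t)\,dt\Bigr]
 \le P_x(\sigma_F<\tau)\,\sup_{y\in K}\int_0^{2t_0}P_y(X_t\in F)\,dt.
\]
By (A2),
$P_y(X_t\in F)\le P_y(X_t\in F)^{1-\theta}
\le(c_{3.2}t^{-\alpha/\beta}\mu(F))^{1-\theta}$.
The condition on $\theta$ says that $(1-\theta)\alpha/\beta<1$. The supremum is
therefore at most $c_{3.11}t_0a^{1-\theta}$, and (ii) follows.
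\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Suppose that an integer $d$ satisfies $\max\{1,\ds\}<d\le\dm$. If $d=2$, let
$\theta=0$. If $d\ge3$, choose $\theta$ with $\max\{0,1-2/\ds\}<\theta<1-2/d$.
In both cases Lemma~\ref{lem:hit}(ii) applies and provides a constant $L$. Take
$x_0$, $\bfh$, $T$ and $Z^\eps$ from Proposition~\ref{prop:BM}, and set
\[
 \omega(r)=\max_{B(x_0,r)}|\bfh|,\qquad \eps(r)=\omega(Lr).
\]
We show that $\omega(r)$ is bounded below by a power of $r$ and yet decays
faster than that power.

\smallskip
\emph{Step 1: for all small $r$,}
\begin{equation}\label{eq:lower}
 \omega(r)\ge c_{3.12}r^{\beta/2}.
\end{equation}
Let $t=r^\beta/(2c_{3.6})$. Since $T(t)\le t$, Lemma~\ref{lem:hit}(i) gives
\[
 P_{x_0}\bigl(|Z^{\sqrt t}_1|\le\omega(r)/\sqrt t\,\bigr)
 \ge P_{x_0}(\tau(x_0,r)>t)\ge1/2.
\]
As $r\to0$, $Z_1^{\sqrt t}$ converges in law to $W_1$, which has no atom at
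$0$. Hence $\liminf_{r\to0}\omega(r)/\sqrt t>0$, which is \eqref{eq:lower}. In
particular, $\eps(r)>0$. Also, $\eps(r)\to0$ as $r\to0$ because $\bfh$ is
continuous.

\smallskip
\emph{Step 2: for each $\eta\in(0,1)$, the set
$U_r=\{y\in B(x_0,2r)\mid|\bfh(y)|\ge\eta\eps(r)\}$ satisfies}
\begin{equation}\label{eq:small}
 \lim_{r\to0}\mu(U_r)/r^\alpha=0.
\end{equation}
If not, there is $a>0$ such that $\mu(U_r)\ge ar^\alpha$ along a sequence
$r\to0$. Let $\delta\in(0,\eta)$. The map $\bfh/\eps(r)$ sends $U_r$ into the
shell $\{z\in\R^d\mid\eta\le|z|\le1\}$, which can be covered by at most
$(3/\delta)^d$ balls of radius $\delta$ centered in it. Hence there is a center
$z$ such that, along a subsequence, the closed set
\[
 F_r=\bigl\{y\in B(x_0,2r)\bigm||\bfh(y)/\eps(r)-z|\le\delta\bigr\}
\]
has measure at least $a(\delta/3)^dr^\alpha$. Consider the paths that come
within $\delta$ of $z$ by any time at which they are outside the closed unit
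ball:
\[
 \Gamma=\bigcap_{s\ge0}\Bigl\{w\in C([0,\infty);\R^d)\Bigm|
 |w(s)|\le1\ \text{ or }\ \min_{u\le s}|w(u)-z|\le\delta\Bigr\}.
\]
This set is closed. Up to time $\tau(x_0,Lr)$ we have $|\bfh(X_t)|\le\eps(r)$,
and $T$ only reparametrizes the path. Thus $\sigma_{F_r}<\tau(x_0,Lr)$ implies
$Z^{\eps(r)}\in\Gamma$. By Lemma~\ref{lem:hit}(ii) and the portmanteau theorem,
\begin{equation}\label{eq:compare}
 c_{3.7}a^\theta(\delta/3)^{d\theta}
 \le\limsup_{r\to0}P_{x_0}(Z^{\eps(r)}\in\Gamma)\le P(W\in\Gamma).
\end{equation}
On the other hand, $|W-z|$ starts at $|z|\in[\eta,1]$ and almost surely
reaches $3$, at which time $|W|>1$. If $W\in\Gamma$, then $|W-z|$ has reached
$\delta$ earlier. The classical formula for the exit from an annulus
\cite[Theorem~3.18]{MP} gives
\[
 P(W\in\Gamma)\le
 \begin{cases}
  \log(3/\eta)/\log(3/\delta)&\text{if }d=2,\\
  (\delta/\eta)^{d-2}&\text{if }d\ge3.
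 \end{cases}
\]
For small $\delta$ this contradicts \eqref{eq:compare}, because $d\theta=0$
when $d=2$ and $d\theta<d-2$ when $d\ge3$. This proves \eqref{eq:small}.

\smallskip
\emph{Step 3: $\omega(r)/\omega(Lr)\to0$ as $r\to0$.}
Fix $\eta\in(0,1)$ and put $b=\max_K|\cL\bfh|$. For small $r$ and
$y\in B(x_0,r)$, let $t=\eta r^\beta$ and $\tau=\tau(y,r)$. Under $P_y$, the
point $X_{t\wedge\tau}$ lies in $B(x_0,2r)$. On this ball $|\bfh|\le\eps(r)$,
and $|\bfh|<\eta\eps(r)$ off $U_r$. By optional stopping in \eqref{eq:dynkin},
\[
 |\bfh(y)|\le E_y\bigl[|\bfh(X_{t\wedge\tau})|\bigr]+bt
 \le\eps(r)\bigl\{\eta+P_y(\tau\le t)+P_y(X_t\in U_r)\bigr\}+bt.
\]
We bound the two probabilities by Lemma~\ref{lem:hit}(i) and (A2), and take the
maximum over $y$:
\[
 \frac{\omega(r)}{\omega(Lr)}\le(1+c_{3.6})\eta
 +c_{3.2}\eta^{-\alpha/\beta}\frac{\mu(U_r)}{r^\alpha}
 +\frac{br^\beta}{\omega(Lr)}.
\]
The last two terms tend to $0$ by \eqref{eq:small} and \eqref{eq:lower}. Since
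$\eta$ is arbitrary, the claim follows.

\smallskip
By Step~3, there is $r_1>0$ such that $\omega(r)\le L^{-\beta}\omega(Lr)$ for
$r\le r_1$. Then $\omega(L^{-n}r_1)\le L^{-n\beta}\omega(r_1)$ for all $n$,
which contradicts \eqref{eq:lower} for large $n$.
\end{proof}

\section{Application to self-similar sets}
For both families of fractals, the assumptions of Section~3 are known results.

\subsection{Post-critically finite self-similar sets}
We use the terminology of \cite{Ki}. Let $(K,S,\{\psi_i\}_{i\in S})$ be a
connected p.c.f.\ self-similar structure with $\#S\ge2$. Let
$(D,\{r_i\}_{i\in S})$ be a harmonic structure on it that is regular, meaning
that $0<r_i<1$ for all $i$. The limit of the associated discrete energies is a
nonzero form $(\cE,\cF)$ with $\cF\subset C(K)$, whose definition involves no
measure. For every self-similar probability measure $\mu$ with positive
weights, it is a strong local regular Dirichlet form on $L^2(K,\mu)$. The
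effective resistance
\[
 R(x,y)=\sup\bigl\{|f(x)-f(y)|^2\bigm|f\in\cF,\ \cE(f)\le1\bigr\}
\]
is a metric that induces the topology of $K$; see
\cite[Sections~3.3 and 3.4]{Ki}.

Let $\alpha>0$ solve $\sum_{i\in S}r_i^\alpha=1$, and let $\mu_*$ be the
self-similar measure with weights $r_i^\alpha$. By the work of Hambly and
Kumagai~\cite{HK}, the diffusion associated with $(\cE,\cF)$ on $L^2(K,\mu_*)$
has a continuous transition density, and (A1)--(A3) hold with
\begin{equation}\label{eq:pcf}
 \rho=R,\qquad\mu=\mu_*,\qquad\beta=\alpha+1.
\end{equation}
See also \cite[Section~8]{Ba}, \cite{Kum} and \cite[Remark~6.8]{GT}.

\begin{theorem}\label{th:pcf}
For every regular harmonic structure on a connected p.c.f.\ self-similar set
and every self-similar measure $\mu$ as above, $\dm=1$.
\end{theorem}

\begin{proof}
For $f\in\cF$, we have
\[
 \|f\|_{L^2(K,\mu)}\le\max_K|f|
 \le\|f\|_{L^2(K,\mu)}+\Bigl(\cE(f)\max_{K\times K}R\Bigr)^{1/2}.
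\]
Thus the topology of $\cF$ does not depend on $\mu$. By \eqref{eq:energy},
neither do the energy measures, and by \eqref{eq:rank}, neither does $\dm$. We
may therefore work in the setting \eqref{eq:pcf}, where
$\ds=2\alpha/(\alpha+1)<2$. Theorems~\ref{th:rank} and \ref{th:general} give
$1\le\dm<2$.
\end{proof}

\subsection{Sierpinski carpets}
Let $D\ge2$ and $l\ge3$ be integers. Divide $[0,1]^D$ into $l^D$ equal cubes,
keep $M<l^D$ of them, and repeat the same pattern in each cube that is kept.
The limit set $K$ is a generalized Sierpinski carpet if the pattern satisfies
the conditions of symmetry, connectedness, nondiagonality and included borders
in \cite[Section~2]{BBKT}. Let $\rho$ be the Euclidean metric and $\mu$ the
normalized Hausdorff measure of dimension $\dH=\log M/\log l$.

Brownian motion on $K$ is unique up to a constant time change, and its
Dirichlet form on $L^2(K,\mu)$ is nonzero, regular and strong local. It has a
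continuous transition density such that, for $t\in(0,1]$ and $x,y\in K$,
\begin{equation}\label{eq:carpet}
\begin{split}
 &c_{4.1}t^{-\dH/\dw}\exp\bigl(-c_{4.2}(|x-y|^{\dw}/t)^{1/(\dw-1)}\bigr)\\
 &\qquad\le p(t,x,y)\le
 c_{4.3}t^{-\dH/\dw}\exp\bigl(-c_{4.4}(|x-y|^{\dw}/t)^{1/(\dw-1)}\bigr).
\end{split}
\end{equation}
Here $\dw\ge2$, and the spectral dimension $\ds=2\dH/\dw$ is greater than $1$.
For these facts, see \cite{BB,BBKT}.

\begin{theorem}\label{th:carpet}
Brownian motion on any generalized Sierpinski carpet satisfies
$1\le\dm\le\ds$. In particular, $\dm=1$ when $\ds<2$.
\end{theorem}

\begin{proof}
A ball of radius $l^{-n}$ meets at most $4^D$ cells of generation $n$, each of
measure $M^{-n}=l^{-n\dH}$. This gives (A1) with $\alpha=\dH$. Conditions (A2)
and (A3) with $\beta=\dw$ follow from \eqref{eq:carpet}. Since $\ds>1$,
Theorems~\ref{th:rank} and \ref{th:general} give the assertion.
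\end{proof}

\end{document}
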